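\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{times}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\concept}[1]{\textbf{#1}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\reaches}{\stackrel{*}{\rightarrow}}
\DeclareMathOperator{\Pop}{Pop}
\DeclareMathOperator{\Span}{span}

\title{A Short Proof of the Semilinearity Theorem for Population Protocols}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Angluin, Aspnes, Eisenstat, and Ruppert proved that population protocols stably compute only semilinear predicates. We give a short proof of their theorem in its most general form, which allows any step relation that is preserved when elements are added to a configuration. We show that in every direction a stably computable predicate is periodic outside finitely many affine subspaces, none of them parallel to that direction. Induction on dimension then gives a Presburger formula for the predicate. The proof needs only Dickson's Lemma, elementary linear algebra, and the equivalence of semilinear sets with Presburger formulas. It uses no convex geometry and no reachability theory for Petri nets.
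\end{abstract}

\section{Introduction}
\label{sec:intro}

Population protocols were introduced by Angluin {\it et al.}~\cite{AADFP06} to describe what anonymous finite-state agents can compute when they have no control over whom they meet. A protocol stably computes a predicate if, in every fair execution, the agents eventually agree forever on its value for their inputs. Every semilinear predicate can be computed in this way~\cite{AADFP06}. The converse is the semilinearity theorem of Angluin, Aspnes, and Eisenstat~\cite{AAE06}. It is the main result of their paper with Ruppert~\cite{AAER07}, where it is proved for a general setting called the Abstract Model.

In this paper we give a simpler proof of the theorem for that model. All the facts about protocols that we use are proved here.

\subsection{Stably Computable Predicates Are Almost Periodic}

The original proof starts from a pumping lemma, which covers the accepted and the rejected inputs by finitely many translates of monoids. These monoids need not be finitely generated, and most of the work goes into overcoming this. The proof splits the inputs into residue classes, passes to real convex cones, separates the cones with the help of Carath\'eodory's Theorem and the Separating Hyperplane Theorem, and uses a density argument to eliminate irrational hyperplanes. An induction on dimension treats the inputs that remain.

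We keep the pumping and the induction, and replace everything between them by one observation. Instead of pumping accepted inputs and rejected inputs separately, we pump \emph{pairs} of inputs $x$ and $x+v$ that have different answers. If $p$ and $q$ can both be used to pump both inputs, then $v \ne p-q$, since otherwise $x+p = (x+v)+q$ would have two answers. For a suitable $v$, this restriction confines all such pairs to finitely many affine subspaces of lower dimension. These subspaces are spanned by integer points, so the question of rationality never arises. Off these subspaces, the predicate has period $v$.

\section{Related Work}
\label{sec:related}

\subsection{Other Proofs of the Theorem}

Besides the proof in~\cite{AAE06,AAER07}, we know of one other, due to Esparza, Ganty, Leroux, and Majumdar~\cite{EGLM17}. It draws on deep results of Leroux about reachability in Petri nets (see~\cite{Ler11}). In return it is effective: it computes a formula from the protocol, which our proof does not do. It concerns protocols with finitely many rules, whereas the step relation in the Abstract Model need not even be computable.

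\subsection{Sources of the Ideas}

The material in Sections~\ref{sec:groundwork} and~\ref{sec:pumping} is essentially known. Extension monoids, and the chain of stable configurations in the proof of Lemma~\ref{lem:pumping}, come from~\cite{AAER07}. We replace the truncation maps of that paper by sets of the form $c+\N^F$, as Czerner, Esparza, and Leroux do for one input symbol~\cite[Section~4]{CEL23}.

The fact that two disjoint monoid cosets cannot differ by an element of the group generated by their common periods is also used in~\cite{AAER07}, as is induction over cosets of decreasing dimension. Leroux~\cite{Ler11} uses a related drop in dimension to construct semilinear invariants. The idea of recovering a set from the places where it fails to be periodic appears in Muchnik's work on Presburger definability~\cite{Muc03}; see also~\cite{BHMV94}. We do not use his criterion.

What we have not found in earlier work is the joint pumping of $x$ and $x+v$ with a uniformly chosen $v$ (Lemmas~\ref{lem:period} and~\ref{lem:exceptions}). This is the step that removes the geometry.

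\section{Preliminaries}
\label{sec:prelim}

We write $\N=\{0,1,2,\ldots\}$. For a finite set $E$, vectors in $\N^E$ are added and compared componentwise, and $\Pop(E):=\N^E\setminus\{0\}$. For $F\subseteq E$, we identify $\N^F$ with the set of vectors in $\N^E$ that vanish outside $F$.

A \concept{monoid} is a subset $M$ of $\N^d$ that contains $0$ and is closed under addition. The set $M-M=\{p-q \mid p,q\in M\}$ is then the group of all integer combinations of elements of $M$. We write $\Span M$ for the set of their rational combinations.

A \concept{flat} is a set $H=h+V$, where $h\in\Q^d$ and $V$ is a linear subspace of $\Q^d$. Its dimension is that of $V$, and it is \concept{parallel} to a vector $u$ if $u\in V$. Every flat is the solution set of finitely many linear equations with integer coefficients. In particular, there are only countably many flats in $\Q^d$.

\begin{lemma}[Dickson's Lemma~\cite{Dic13}]
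\label{lem:dickson}
Every infinite sequence in $\N^d$ has an infinite subsequence in which each coordinate is either constant or strictly increasing. Every set $U\subseteq\N^d$ has finitely many minimal elements, and each element of $U$ lies above one of them.
\end{lemma}

\begin{proof}
A sequence in $\N$ either takes some value infinitely often or tends to infinity, so we can thin the sequence one coordinate at a time. It follows that a set of pairwise incomparable vectors is finite. The last assertion holds because only finitely many vectors lie below a given one.
\end{proof}

A subset of $\N^d$ is \concept{semilinear} if it is a finite union of sets $b+\N p_1+\cdots+\N p_k$ with $b,p_1,\ldots,p_k\in\N^d$. It is \concept{definable} if it is defined by a formula of Presburger arithmetic, the first-order theory of $(\N,0,1,+,<)$. The only result we use without proof is the standard equivalence of these notions.

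\begin{theorem}[Ginsburg and Spanier~\cite{GS66}]
\label{thm:gs}
A subset of $\N^d$ is semilinear if and only if it is definable.
\end{theorem}

\section{The Abstract Model}
\label{sec:model}

We follow~\cite{AAER07}. A \concept{protocol} consists of a finite set $E$ of elements, a set $\Sigma\subseteq E$ of input symbols, a map $o:E\to\{0,1\}$, and a step relation $\rightarrow$ on $\Pop(E)$. Members of $\Pop(E)$ are \concept{configurations}, and members of $\Pop(\Sigma)$ are \concept{inputs}. The only requirement on the step relation is \concept{additivity}:
\[
c\rightarrow c' \quad\text{implies}\quad c+d\rightarrow c'+d \qquad\text{for all } d\in\N^E.
\]
The reflexive-transitive closure $\reaches$ is then additive too. We say that $c'$ is \concept{reachable} from $c$ if $c\reaches c'$. A configuration $c$ \concept{has output} $b$ if $o(e)=b$ whenever $c(e)>0$. Since $c\ne0$, it has at most one output.

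An \concept{execution} is an infinite sequence of configurations, each obtained from the previous one by a step. As usual, a configuration with no successor is repeated forever, and we count these repetitions as steps of the execution. An execution is \concept{fair} if every configuration that is reachable from all of its terms occurs in it infinitely often. The protocol \concept{stably computes} $\psi:\Pop(\Sigma)\to\{0,1\}$ if, in every fair execution starting from an input $x$, all but finitely many terms have output $\psi(x)$.

\begin{theorem}[{\cite{AAE06,AAER07}}]
\label{thm:main}
If a protocol in the Abstract Model stably computes $\psi$, then $\psi^{-1}(1)$ is semilinear.
\end{theorem}

Ordinary two-way population protocols and protocols with queued messages are special cases of this model~\cite{AAER07}. For the rest of the paper, we fix a protocol and the predicate $\psi$ that it stably computes.

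\section{Groundwork}
\label{sec:groundwork}

\subsection{Stability}

A configuration is \concept{$b$-stable} if every configuration reachable from it has output $b$. It is \concept{stable} if it is $b$-stable for some $b$.

\begin{lemma}
\label{lem:stable}
Let $x$ be an input, and let $c$ and $d$ be configurations.
\begin{enumerate}
\item[(a)] If $x\reaches c$, then some $\psi(x)$-stable configuration is reachable from $c$. In particular, if $c$ is $b$-stable, then $b=\psi(x)$.
\item[(b)] If $c\le d$ and $d$ is $b$-stable, then $c$ is $b$-stable.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Suppose not. Then every configuration reachable from $c$ can reach one that does not have output $\psi(x)$. Let $d_1,d_2,\ldots$ be a list in which every configuration appears infinitely often. Build an execution that goes from $x$ to $c$ and then proceeds in rounds. In round $i$ it takes one step, then goes to $d_i$ if $d_i$ is still reachable, and then goes to a configuration that does not have output $\psi(x)$. This execution is fair, and infinitely many of its terms fail to have output $\psi(x)$, a contradiction.

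(b) If $c\reaches c'$, then $d\reaches c'+(d-c)$. The latter configuration has output $b$, and hence so does $c'$.
\end{proof}

\subsection{Extensions}

For a configuration $c$ and a set $F\subseteq E$, define
\[
X_F(c):=\{p\in\N^\Sigma \mid c+p\reaches c+f \text{ for some } f\in\N^F\}.
\]
These \concept{extensions} are the additional inputs that $c$ can convert into additional elements of $F$.

\begin{lemma}
\label{lem:monoid}
Each $X_F(c)$ is a monoid, and $c\le d$ implies $X_F(c)\subseteq X_F(d)$.
\end{lemma}

\begin{proof}
Clearly $0\in X_F(c)$. If $c+p\reaches c+f$ and $c+p'\reaches c+f'$, then additivity gives
\[
c+p+p'\reaches c+f+p'\reaches c+f+f'.
\]
For the inclusion, add $d-c$ to both sides of $c+p\reaches c+f$.
\end{proof}

\section{A Pumping Lemma for Sequences}
\label{sec:pumping}

We state the pumping lemma in a form that survives passage to a further subsequence, so that we can apply it twice.

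\begin{lemma}
\label{lem:pumping}
Every infinite sequence of inputs has an infinite subsequence $x_1,x_2,\ldots$ for which there are a set $F\subseteq E$ and configurations $c_1,c_2,\ldots$ such that, for every $i$,
\begin{enumerate}
\item[(a)] $x_j-x_i\in X_F(c_i)$ for all $j\ge i$, and
\item[(b)] $\psi$ is constant on $x_i+X_F(c_i)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Dickson's Lemma we may assume that $x_1\le x_2\le\cdots$. We supply these inputs in installments and let the protocol stabilize after each one. That is, we use Lemma~\ref{lem:stable}(a) to choose a stable $c_1$ reachable from $x_1$, and then a stable $c_{i+1}$ reachable from $c_i+(x_{i+1}-x_i)$ for each $i$. This is possible because $x_i\reaches c_i$ implies $x_{i+1}\reaches c_i+(x_{i+1}-x_i)$. By additivity,
\begin{equation}
\label{eq:chain}
x_i\reaches c_i \qquad\text{and}\qquad c_i+(x_j-x_i)\reaches c_j \qquad\text{for all } i\le j.
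\end{equation}
These relations persist in any subsequence. By Dickson's Lemma again, we may assume that the $c_i$ are strictly increasing in the coordinates of some set $F$ and constant in all others. Then $c_j-c_i\in\N^F$ for $i\le j$, and (a) follows from~\eqref{eq:chain}.

For (b), let $p\in X_F(c_i)$. Then $x_i+p\reaches c_i+p\reaches c_i+f$ for some $f\in\N^F$. For large $j$ we have $c_i\le c_i+f\le c_j$, and $c_j$ is $b$-stable for some $b$. By Lemma~\ref{lem:stable}(b), both $c_i$ and $c_i+f$ are $b$-stable. By Lemma~\ref{lem:stable}(a), $\psi(x_i)=b=\psi(x_i+p)$.
\end{proof}

\section{Proof of the Semilinearity Theorem: Outline}
\label{sec:outline}

For $v\in\Z^\Sigma$, the set of \concept{exceptions} to the period $v$ is
\[
D(v):=\{x\in\Pop(\Sigma)\mid x+v\in\Pop(\Sigma)\text{ and }\psi(x+v)\ne\psi(x)\}.
\]
As an example, take the predicate on pairs $(i,j)$ that is true when $i$ is even and $i>j$. For $u=(-1,0)$, the set $D(u)$ fills about half of the quadrant. But $D(2u)$ lies on the two lines $i-j=1$ and $i-j=2$. If we start from any input and move left two units at a time, the answer cannot change until we meet one of these lines or come to the edge of the quadrant. So the predicate is determined by its values on a few lines.

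The general proof has the same shape.
\begin{enumerate}
\item Given a direction $u$, choose a multiple $v=nu$ that works for all pairs of configurations at once. (Section~\ref{sec:period}.)
\item Show that $D(v)$ lies in finitely many flats that are not parallel to $u$. (Section~\ref{sec:exceptions}.)
\item Determine $\psi(x)$ by moving from $x$ in steps of $v$ until a flat of lower dimension is met. (Section~\ref{sec:induction}.)
\end{enumerate}

\section{Proof of the Semilinearity Theorem: Details}
\label{sec:details}

\subsection{Choosing a Period}
\label{sec:period}

A \concept{joint monoid} is a monoid of the form $X_F(c)\cap X_{F'}(c')$, where $c$ and $c'$ are configurations and $F,F'\subseteq E$.

\begin{lemma}
\label{lem:period}
For every $u\in\Z^\Sigma$ there is an integer $n\ge1$ such that $nu\in M-M$ for every joint monoid $M$ with $u\in\Span M$.
\end{lemma}

\begin{proof}
Fix $F$ and $F'$, and write $M(c,c'):=X_F(c)\cap X_{F'}(c')$. By Dickson's Lemma, the set of pairs $(c,c')$ with $u\in\Span M(c,c')$ has finitely many minimal elements. For each minimal pair, clearing denominators gives an integer $m\ge1$ with $mu\in M(c,c')-M(c,c')$. By Lemma~\ref{lem:monoid}, the same $m$ works for every larger pair, and so does any multiple of $m$. Let $n$ be the product of all these integers $m$, over the finitely many choices of $F$ and $F'$.
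\end{proof}

\subsection{Confining the Exceptions}
\label{sec:exceptions}

\begin{lemma}
\label{lem:exceptions}
For every nonzero $u\in\Z^\Sigma$ there is an integer $n\ge1$ such that $D(nu)$ is contained in a finite union of flats that are not parallel to $u$.
\end{lemma}

\begin{proof}
Take $n$ from Lemma~\ref{lem:period}, put $v:=nu$, and suppose that the conclusion fails. List the flats that are not parallel to $u$ as $H_1,H_2,\ldots$, and choose
\[
x_i\in D(v)\setminus(H_1\cup\cdots\cup H_i) \qquad\text{for each } i\ge1.
\]
Then any flat that contains $x_i$ for infinitely many $i$ is parallel to $u$.

Apply Lemma~\ref{lem:pumping} to the inputs $x_i$, obtaining $F$ and configurations $c_i$. Apply it again, along the resulting subsequence, to the inputs $x_i+v$, obtaining $F'$ and configurations $c_i'$. Keep only the indices that survive both applications, renumber them, and let $M:=X_F(c_1)\cap X_{F'}(c_1')$. The two sequences have the same differences, since $(x_j+v)-(x_1+v)=x_j-x_1$. Therefore
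\begin{itemize}
\item $x_j-x_1\in M$ for all $j$, and
\item $\psi$ is constant on $x_1+M$ and is also constant on $x_1+v+M$.
\end{itemize}
By the first property, the flat $x_1+\Span M$ contains every $x_j$, so it is parallel to $u$. Thus $u\in\Span M$, and Lemma~\ref{lem:period} gives $v=p-q$ with $p,q\in M$. By the second property,
\[
\psi(x_1)=\psi(x_1+p)=\psi(x_1+v+q)=\psi(x_1+v).
\]
This contradicts $x_1\in D(v)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
\label{sec:induction}

\begin{proof}
Let $A:=\psi^{-1}(1)$. We show that $A\cap H$ is definable for every flat $H\subseteq\Q^\Sigma$, by induction on the dimension of $H$. The theorem then follows from the case $H=\Q^\Sigma$ and Theorem~\ref{thm:gs}.

In dimension $0$, the set $A\cap H$ has at most one point. Otherwise, $H$ is parallel to some nonzero $u\in\Z^\Sigma$. Replacing $u$ by $-u$ if necessary, we may assume that $u$ has a negative coordinate. Take $n$ from Lemma~\ref{lem:exceptions} and put $v:=nu$. Consider the finitely many flats covering $D(v)$ given by that lemma, together with the hyperplanes
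\[
\{x\mid x(\sigma)=k\},\qquad\text{where } v(\sigma)<0 \text{ and } k\in\{0,1,\ldots,|v(\sigma)|\}.
\]
Let $Z$ be the set of inputs in $H$ that lie on at least one of these flats. The set $Z$ is definable, because flats are given by linear equations. None of the listed flats is parallel to $u$, while $H$ is, so each of them meets $H$ in the empty set or in a flat of smaller dimension. By the induction hypothesis, $A\cap Z$ is definable as well.

Suppose $x$ is an input in $H\setminus Z$. Then $x(\sigma)>|v(\sigma)|$ whenever $v(\sigma)<0$, so $x+v$ is nonnegative and nonzero. Hence $x+v$ is again an input in $H$. Since $x\notin D(v)$, we have $\psi(x+v)=\psi(x)$.

Because $v$ has a negative coordinate, the sequence $x,x+v,x+2v,\ldots$ cannot consist of inputs forever. So, starting from any input $x\in H$, it must enter $Z$, and $\psi$ is constant along it up to and including its first term in $Z$. Thus $A\cap H$ is the set of inputs $x\in H$ that satisfy
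\[
\exists t\in\N\ \Bigl(\,x+tv\in A\cap Z\ \ \wedge\ \ \forall s\in\N\ \bigl(s<t\Rightarrow x+sv\notin Z\bigr)\Bigr).
\]
The vector $v$ is a constant, and $Z$ and $A\cap Z$ are definable, so this condition is a Presburger formula. (Here $x+tv\in Y$ abbreviates $\exists y\,(y\in Y\wedge y=x+tv)$, with negative terms moved to the other side of each equation.) Hence $A\cap H$ is definable.
\end{proof}

\section{Conclusions and Discussion}

We have obtained the semilinearity theorem for the full Abstract Model from a pumping lemma, two short lemmas about periods, and one Presburger formula. Together with the protocols of~\cite{AADFP06}, this recovers the exact characterization of the predicates that population protocols stably compute.

The argument depends on the protocol only through additivity and Lemma~\ref{lem:stable}. It therefore also covers protocols with leaders, in which input $x$ starts in configuration $x+\ell$ for a fixed $\ell\in\N^E$. One only has to add $\ell$ to the initial configurations in Lemmas~\ref{lem:stable} and~\ref{lem:pumping}.

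The proof gives no bound on the period $n$ or on the number of flats. For protocols with finitely many rules, it would be interesting to know whether Lemma~\ref{lem:exceptions} has an equally elementary effective version.

\end{document}
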